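# Distribution of transmitted charge through a chain of barriers: a uniform bound on the effect of phase coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the charge transmitted through an arbitrary series of barriers separated by chaotic cavities, at any temperature and voltage. The semiclassical theory, which discards the phase, is compared with the scattering theory of a single coherent sample. We prove that the logarithms of the two characteristic functions differ by no more than the contribution of a bounded number of channels. The bound holds for every moment of the difference. It does not depend on the number of barriers, the number of channels, or the transparencies. Without time-reversal symmetry, the ensemble-averaged difference is smaller by a further factor of the dimensionless conductance. Both orders of magnitude are optimal.

## I. Introduction

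The current through a mesoscopic conductor carries more information than its mean and its noise. Levitov and Lesovik [1] expressed the whole distribution of transmitted charge in terms of the transmission eigenvalues, and Lee, Levitov, and Yakovets [2] evaluated it for a diffusive wire. De Jong [3] asked whether this distribution is sensitive to phase coherence. For two high barriers, at zero temperature and small voltage, he found that a classical master equation and the phase-averaged quantum formula give the same long-time statistics. He proposed to carry the comparison over to diffusive conductors.

A semiclassical theory is now available for general conductors, in the form of circuit theory [4,5], the cascade expansion [6], the stochastic path integral [7], and exclusion models [8]. Chains of identical junctions were solved within this theory in Ref. [9].

Less is known about its accuracy. For one cavity it has been compared with the leading order of random-matrix theory [10,11]. Campagnano and Nazarov [12] computed the first quantum correction for general circuits (see also Ref. [13]), by perturbation theory and without a bound on the remainder. Exact eigenvalue distributions are known for a cavity with one nonideal lead [14]. For homogeneous wires, Ohm's law has been proved in the limit of infinitely many channels at fixed length [15]. Ohm's law and universal conductance fluctuations have also been proved for a related eigenvalue ensemble [16]. We know of no estimate that applies to a given finite, inhomogeneous chain and stays valid as the barriers become numerous or opaque. There are two obstacles: every cavity contributes an error, and the resonances can be arbitrarily narrow.

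In this paper we obtain such an estimate. The system consists of $N$ *connectors* in series. A connector is any lossless two-terminal scatterer, with any number of channels on either side and with dimensionless conductance $g_i>0$. Neighboring connectors are joined by chaotic cavities, whose scattering matrices are independent. They are drawn from the circular orthogonal ensemble ($\beta=1$, with symmetric connector scattering matrices) or the circular unitary ensemble ($\beta=2$) [17]. This mode mixing replaces the random round-trip phase of Ref. [3]. Spin and interactions are ignored.

For a long counting time $t$, the characteristic function of the transmitted charge is [1]

$$
\ln\chi(\lambda,t)=\frac th\int dE\,\sum_j\ln(1+\omega T_j),\qquad
\omega=a_+(e^{i\lambda}-1)+a_-(e^{-i\lambda}-1). \tag{1}
$$

Here $T_j$ are the transmission eigenvalues of the sample, $a_+=f_L(1-f_R)$ and $a_-=f_R(1-f_L)$, and $f_{L,R}$ are the Fermi functions of the reservoirs. We put $\omega=-\sin^2(\phi/2)$ and define

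$$
S(\phi)=\sum_j\ln\left[1-T_j\sin^2(\phi/2)\right],\qquad I(\phi)=-2S'(\phi). \tag{2}
$$

The conductance is $g=\sum_jT_j=I'(0)$. The strip $|\mathrm{Re}\,\phi|<\pi$ covers the $\omega$ plane cut along $(-\infty,-1]$, and $z=\tan(\phi/4)$ maps the strip onto the unit disc. For $r<1$, let $D_r$ be the region $|z|\le r$ and let $\|F\|_r=\max_{D_r}|F|$.

The semiclassical theory [4,5,7] combines the functions $S_i$ and $I_i$ of the separate connectors by the series rule

$$
S^\circ(\phi)=\sum_iS_i(\phi_i),\qquad \sum_i\phi_i=\phi,\qquad I_1(\phi_1)=\dots=I_N(\phi_N). \tag{3}
$$

We write $S^\circ=S_1\oplus\dots\oplus S_N$. Its conductance $g^\circ$ obeys Ohm's law, $1/g^\circ=\sum_i1/g_i$.

Brackets denote the ensemble average. We write $X=O_*(a)$ if $\langle|X|^p\rangle^{1/p}\le Ca$ for every $p\geq 1$. Here and below, constants $C$ depend on $p$ and $r$ only.

**Main result.** *For every $r<1$, every chain, and $\beta=1,2$,*

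$$
\|S-S^\circ\|_r=O_*(1). \tag{4}
$$

*For $\beta=2$, in addition,*

$$
\|\langle S\rangle-S^\circ\|_r\le \frac{C}{1+g^\circ}. \tag{5}
$$

Since $S^\circ$ is of order $g^\circ$, Eq. (4) says that phase coherence changes the statistics of an individual sample by a relative amount of order $1/g^\circ$ at most.

The proof rests on the following estimate for two arbitrary connectors:

$$
\|S-S_1\oplus S_2\|_r=O_*(1), \tag{6}
$$

$$
\|\langle S\rangle-S_1\oplus S_2\|_r\le\frac{C}{1+g_1+g_2}\qquad(\beta=2). \tag{7}
$$

We derive it by integration by parts on the circular ensemble, followed by a stability argument. This strategy is familiar from work on sums of random matrices [18], and the angles $\phi_i$ play the role of the subordination functions of free probability [19]. Two ingredients make the bounds uniform. The variations of the cavity matrix are weighted with the transparencies, and the chain is bisected according to resistance.

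Section II illustrates the bisection for the conductance. Section III establishes the properties of the series rule. Section IV proves Eqs. (6) and (7) and then the main result. Consequences are discussed in Sec. V.

## II. Simple example: the conductance

We anticipate Eq. (6), whose proof does not use this section. By Cauchy's formula it implies that two connectors in series have conductance $g_1g_2/(g_1+g_2)+O_*(1)$. Adding one connector at a time would produce $N-1$ such errors.

Instead, let $m$ be the first index at which $\sum_{i\le m}1/g_i$ exceeds $1/(2g^\circ)$. Let $L$ and $R$ be the subchains on either side of connector $m$, an empty subchain being omitted. Then

$$
g^\circ/g_L^\circ\le\tfrac12,\qquad g^\circ/g_R^\circ\le\tfrac12. \tag{8}
$$

Once its cavities are fixed, a subchain is itself a connector. (Its conductance is almost surely positive, see Sec. IV A.) We may therefore apply Eq. (6) conditionally, first to $L$ and $m$, and then to their union and $R$. Series addition does not amplify errors, so

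$$
g=\hat g+O_*(1),\qquad 1/\hat g=1/g_L+1/g_m+1/g_R .
$$

Moreover,

$$
|\hat g-g^\circ|=\Big|\sum_{a=L,R}\frac{\hat g}{g_a}\,\frac{g^\circ}{g^\circ_a}\,(g_a-g_a^\circ)\Big|
\le\tfrac12\max_{a=L,R}|g_a-g_a^\circ|, \tag{9}
$$

because $\hat g/g_L+\hat g/g_R\le1$.

Let $d_N$ be the supremum of $\langle|g-g^\circ|^p\rangle^{1/p}$ over chains of at most $N$ connectors. Then $d_1=0$ and $d_N\le C+2^{1/p-1}d_{N-1}$. For $p\ge2$ this sequence is bounded. Hence, for every chain,

$$
g=g^\circ+O_*(1). \tag{10}
$$

## III. Classical approach

In the classical description [7], each cavity has an occupation number and a counting field, over which the sum of the connector contributions is extremized. These two variables parametrize a complex unit vector, and $\phi_i$ is the angle between the vectors on the two sides of connector $i$. At the saddle point the vectors lie on one great circle, which gives Eq. (3). We need this rule throughout the strip, with uniform control.

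Let $\mathcal C$ be the convex class of functions $S$ with $S(0)=0$ for which $I=-2S'$ has the form

$$
I(\phi)=\int_{[0,1]}\mu(dT)\left[\frac{1-T}{\sin\phi}+\frac T2\cot\frac\phi2\right]^{-1}
=\int_{[0,1]}\frac{\mu(dT)\,\sin\phi}{1-T\sin^2(\phi/2)}, \tag{11}
$$

where $\mu$ is a positive measure of mass $g$. A connector has $\mu=\sum_jT_j\delta_{T_j}$.

The function $I$ is odd, analytic in the strip, real on the real axis, and satisfies $\mathrm{Re}\,I>0$ for $\mathrm{Re}\,\phi>0$. Conversely, these properties imply Eq. (11). Indeed, they make $iI$ a Nevanlinna function of $e^{i\phi}$ whose measure lies on the negative axis. Antisymmetrizing its integral representation under $\phi\to-\phi$ gives Eq. (11), a pole at $e^{i\phi}=-\xi$ corresponding to $T=4\xi/(1+\xi)^2$.

At each point of $D_r$, the numbers $[1-T\sin^2(\phi/2)]^{-1}$ lie in a sector whose opening is uniformly less than $\pi$. Their moduli are bounded above and below. Therefore

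$$
|S|+|I|\le Cg,\qquad |I(\phi)|\ge g|\phi|/C. \tag{12}
$$

Now take $S_1,S_2\in\mathcal C$ and $0\le\mathrm{Re}\,\phi<\pi$. Negative real parts follow by oddness. We look for the zeros of

$$
Q(\psi)=I_1(\psi)-I_2(\phi-\psi)
$$

in the rectangle $-\eta\le\mathrm{Re}\,\psi\le\mathrm{Re}\,\phi+\eta$, $|\mathrm{Im}\,\psi|\le B_0$. Here $0<\eta<\pi-\mathrm{Re}\,\phi$ and $B_0$ is large.

On the left edge $\mathrm{Re}\,Q<0$, and on the right edge $\mathrm{Re}\,Q>0$. On the top edge, the first form of Eq. (11) places $Q$ in the convex cone spanned by the directions

$$
\tfrac\pi2,\qquad \tfrac\pi2-\mathrm{Re}\,\psi,\qquad \tfrac\pi2-\mathrm{Re}(\psi-\phi),
$$

up to angles that vanish as $B_0\to\infty$. These directions differ by at most $\mathrm{Re}\,\phi+\eta<\pi$. So $Q$ does not vanish on the top edge and avoids the negative imaginary axis. Similarly, it avoids the closed positive imaginary axis on the bottom edge.

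The winding number is thus one, and $Q$ has exactly one zero $\phi_1$, which is simple. We set $\phi_2=\phi-\phi_1$. The sign of $\mathrm{Re}\,Q$ shows that $\mathrm{Re}\,\phi_a>0$ when $\mathrm{Re}\,\phi>0$.

Each $\phi_a(\phi)$ is therefore an analytic map of the strip into itself that fixes the origin. By Schwarz's lemma it maps $D_r$ into $D_r$. The zero remains simple if one of the two measures vanishes, and the pairs of measures of total mass one form a compact set. It follows that

$$
|Q'(\phi_1)|=|I_1'(\phi_1)+I_2'(\phi_2)|\ge(g_1+g_2)/C\qquad\text{on }D_r. \tag{13}
$$

The function $S_1\oplus S_2=S_1(\phi_1)+S_2(\phi_2)$ has $I=I_1(\phi_1)$, so it belongs to $\mathcal C$. The operation is associative, since near the origin it adds the inverse functions of the $I_a$. Equation (3) is thus well defined for every $N$. Its angles are analytic self-maps of the strip, with $\phi_i(0)=0$ and $\phi_i'(0)=g^\circ/g_i$.

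To compare two chains, we interpolate linearly between their elements, $S_i^v=S_i+v\,\delta S_i$ with $0\le v\le1$. Since Eq. (3) is stationary in the angles,

$$
\bigoplus_i(S_i+\delta S_i)-\bigoplus_iS_i=\sum_i\int_0^1dv\;\delta S_i(\phi_i^v), \tag{14}
$$

where $\phi_i^v$ are the angles of the interpolated chain. In particular, the norm of the left-hand side is at most $\sum_i\|\delta S_i\|_r$.

Two limits are of interest. For two high barriers $I_a=g_a\sin\phi$, and

$$
S^\circ=\tfrac12\left[\sqrt{(g_1+g_2)^2+4g_1g_2\omega}-g_1-g_2\right], \tag{15}
$$

which is de Jong's function [3].

For a long chain, we apply Eq. (14) with each $S_i$ deformed into $-g_i\phi^2/4\in\mathcal C$. We have $|\delta S_i(\phi)|\le Cg_i|\phi|^4$, and Eq. (12) gives $|\phi_i^v|\le Cg^\circ/g_i$. Hence

$$
\|S^\circ+g^\circ\phi^2/4\|_r\le Cg^\circ\sum_i(g^\circ/g_i)^3. \tag{16}
$$

The limit $-g^\circ\phi^2/4=g^\circ\,\mathrm{arsinh}^2\sqrt\omega$ is the diffusive law of Ref. [2].

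## IV. Quantum mechanical approach

### A. Two connectors

Let $P_1$ and $P_2$ project on the channels by which the two connectors face the cavity. The unitary factors in the polar decompositions of the connectors can be absorbed in the cavity matrix. For $\beta=1$ they occur as transposed pairs, so the ensemble is preserved.

The reflection amplitudes then form a diagonal matrix $0\le\rho\le1$. We set

$$
\Gamma=1-\rho^2,\qquad \Gamma_a=P_a\Gamma,\qquad u=\Gamma^{1/2},\qquad g_+=\mathrm{tr}\,\Gamma=g_1+g_2 .
$$

Summing the multiple reflections, one finds that the $T_j$ are the eigenvalues of $\tau^\dagger\tau$, where

$$
\tau=P_2AP_1,\qquad A=u(U-\rho)^{-1}u. \tag{17}
$$

Here $U$, the inverse of the cavity matrix, belongs to the same circular ensemble.

Under $U\to e^{i\theta}U$, the matrix $\tau$ is a rational function of $e^{i\theta}$. Its leading term at infinity is $e^{-i\theta}P_2uU^\dagger uP_1$, which is almost surely nonzero. Hence $\tau$ exists and is nonzero almost surely.

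We may assume that all $\rho_j<1$, since the general case follows by dominated convergence. We also order the connectors so that $g_1\ge g_2$.

The identity $UU^\dagger=1$ gives $AA^\dagger=\Gamma+A\rho+\rho A^\dagger$. Thus $A-\rho$ is unitary, and in operator norm $\|A\|\le2$ and $\|\tau\|\le1$. Also,

$$
\mathrm{Re}\,\mathrm{tr}\,w(\Gamma+\rho A)=\tfrac12\,\mathrm{tr}\,w(\Gamma+AA^\dagger),\qquad w=1,P_1,P_2. \tag{18}
$$

Let $s=\mathrm{tr}\,AA^\dagger$. Phase invariance gives $\langle A\rangle=0$, and so $\langle s\rangle=g_+$.

With $\alpha=\sin(\phi/2)$, define the $2\times2$ block matrices

$$
G=\begin{pmatrix}U-\rho&-\alpha\Gamma_1\\-\alpha\Gamma_2&U^\dagger-\rho\end{pmatrix}^{-1},\qquad K_{ab}=uG_{ab}u .
$$

In terms of $\hat A=\mathrm{diag}(A,A^\dagger)$,

$$
K=\hat A+\hat A\Lambda\hat A,\qquad
\Lambda=\alpha\begin{pmatrix}1&-\alpha\tau^\dagger\\-\alpha\tau&1\end{pmatrix}^{-1}\begin{pmatrix}0&P_1\\P_2&0\end{pmatrix}. \tag{19}
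$$

On $D_r$ we have $\|\Lambda\|\le C$, because $\alpha^2$ stays away from $[1,\infty)$. So $K$ has Hilbert–Schmidt norm at most $C\sqrt s$, and $K-\hat A$ has trace norm at most $Cs$. Equation (19) also gives

$$
J\equiv\frac{I(\phi)}{2\cos(\phi/2)}=\mathrm{tr}\,P_1K_{21}=\mathrm{tr}\,P_2K_{12}. \tag{20}
$$

The definition of $G$ yields

$$
\begin{aligned}
M_{a1}&\equiv uG_{a1}Uu=\delta_{a1}\Gamma+K_{a1}\rho+\alpha K_{a2}\Gamma_2,\\
M_{a2}&\equiv uG_{a2}U^\dagger u=\delta_{a2}\Gamma+K_{a2}\rho+\alpha K_{a1}\Gamma_1 .
\end{aligned}\tag{21}
$$

It also yields $UG_{12}=\rho G_{12}+\alpha\Gamma_1G_{22}$. We multiply this by $U^\dagger$ on the right, use $G_{a2}U^\dagger=\delta_{a2}+G_{a2}\rho+\alpha G_{a1}\Gamma_1$, and take the trace. The result is the exact conservation law

$$
\mathrm{tr}\,K_{12}=\alpha\,\mathrm{tr}\,P_1(\Gamma+\rho K_{11}+\rho K_{22}+\alpha\Gamma K_{21}). \tag{22}
$$

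### B. Integration by parts

Put $\epsilon=2-\beta$. For any complex matrix $X$, define a derivative by

$$
\partial_XU=XU+\epsilon UX^T,\qquad \partial_XU^\dagger=-U^\dagger X-\epsilon X^TU^\dagger .
$$

For anti-Hermitian $X$ it generates a symmetry of the ensemble. By linearity, $\langle\partial_XF\rangle=0$ for every constant $X$ and every smooth function $F$ of $U$. With $E_{kl}$ the matrix units, it follows that

$$
\sum_{kl}\langle\partial_{E_{kl}}(Y_{kl}\Phi)\rangle=0
$$

for every smooth matrix function $Y$ and scalar function $\Phi$. We choose

$$
Y=uBu,\qquad B=fK_{a1}w, \tag{23}
$$

where $f$ and $w$ are nonrandom diagonal matrices of bounded norm. Then $Y=f\Gamma G_{a1}\Gamma w$, and

$$
\partial_XG_{a1}=-G_{a1}(XU+\epsilon UX^T)G_{11}+G_{a2}(U^\dagger X+\epsilon X^TU^\dagger)G_{21}.
$$

The sum over $k,l$ is performed with $\sum_{kl}(FE_{kl}F')_{kl}=\mathrm{tr}F\,\mathrm{tr}F'$ and $\sum_{kl}(FE_{lk}F')_{kl}=\mathrm{tr}\,FF'^T$. We obtain

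$$
\langle\mathcal E\Phi\rangle=\langle\partial_Y\Phi+\epsilon b\Phi\rangle,\qquad
\mathcal E=\nu\,\mathrm{tr}fK_{a1}-\nu'\,\mathrm{tr}fM_{a2}, \tag{24}
$$

where

$$
\begin{aligned}
\nu&=\mathrm{tr}\,w(\Gamma+\rho K_{11}+\alpha\Gamma_1K_{21}),\qquad \nu'=\mathrm{tr}\,wK_{21},\\
b&=-\mathrm{tr}\,fM_{a1}wK_{11}^T+\mathrm{tr}\,fK_{a2}w(\rho K_{21}+\alpha\Gamma_2K_{11})^T .
\end{aligned}
$$

By the Cauchy–Schwarz inequality, $|b|\le C(g_++s)$.

The purpose of the factors $u$ in Eq. (23) is that the derivatives contain no bare resolvent $(U-\rho)^{-1}$:

$$
\begin{aligned}
\partial_YA&=-AB(\Gamma+\rho A)-\epsilon(\Gamma+A\rho)B^TA,\\
\partial_YA^\dagger&=(\Gamma+A^\dagger\rho)BA^\dagger+\epsilon A^\dagger B^T(\Gamma+\rho A^\dagger).
\end{aligned}\tag{25}
$$

Both have trace norm at most $Cs$, however narrow the resonances. Since $\partial K=(1+\hat A\Lambda)(\partial\hat A)(1+\Lambda\hat A)$, the derivative along $Y$ of each of the four traces in $\mathcal E$ is bounded by $Cs$. The same holds for their complex conjugates.

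We first take $\alpha=0$, $a=1$, and $w=1$. Then $\mathcal E=\nu Z$ with $Z=\mathrm{tr}fA$, and $\mathrm{Re}\,\nu=(g_++s)/2$ by Eq. (18). Choose $\Phi=\bar Z|Z|^{p-2}$ with $p$ even. The real part of Eq. (24) gives

$$
\langle(g_++s)|Z|^p\rangle\le C\langle(g_++s)(|Z|^{p-2}+|Z|^{p-1})\rangle .
$$

By Young's inequality, $\langle(g_++s)|Z|^p\rangle\le C\langle g_++s\rangle=2Cg_+$. Together with Eq. (18), this shows that

$$
\mathrm{tr}fA=O_*(1),\qquad s=g_++O_*(1). \tag{26}
$$

If $g_+<1$, Eqs. (6) and (7) follow at once from $\|S\|_r\le C\,\mathrm{tr}\,\tau^\dagger\tau\le Cs$ and Eq. (12). From now on we assume $g_+\ge1$.

For general $\phi\in D_r$, Eqs. (19) and (26) show that the four traces in $\mathcal E$ are $O_*(g_+)$. Hence $\partial_Y\mathcal E$ and $\partial_Y\bar{\mathcal E}$ are $O_*(g_+^2)$. Choose $\Phi=\bar{\mathcal E}|\mathcal E|^{p-2}$ and let $n_p=\langle|\mathcal E|^p\rangle^{1/p}$. Hölder's inequality gives $n_p^2\le C(g_+^2+g_+n_p)$. Using also $\Phi=1$, we conclude that

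$$
\mathcal E=O_*(g_+),\qquad \langle\mathcal E\rangle=0\ \text{ for }\beta=2. \tag{27}
$$

The problem is symmetric under $U\leftrightarrow U^\dagger$ combined with $1\leftrightarrow2$. Equation (27) therefore also holds for

$$
\tilde{\mathcal E}=\tilde\nu\,\mathrm{tr}fK_{a2}-\tilde\nu'\,\mathrm{tr}fM_{a1},
$$

where $\tilde\nu=\mathrm{tr}\,\tilde w(\Gamma+\rho K_{22}+\alpha\Gamma_2K_{12})$ and $\tilde\nu'=\mathrm{tr}\,\tilde wK_{12}$. We call $\mathcal E$ and $\tilde{\mathcal E}$ the residuals.

### C. Recovering the series rule

We take $w=P_1$. We take $\tilde w=P_2$ if $g_2\ge\vartheta g_1$ and $\tilde w=P_1$ otherwise, where $\vartheta>0$ is a small constant fixed below. Let

$$
x=\tilde\nu'/\tilde\nu,\qquad y=\nu'/\nu .
$$

Weighted sums of the diagonal elements of $K_{a1}-yM_{a2}$ and $K_{a2}-xM_{a1}$ are equal to $\mathcal E/\nu$ and $\tilde{\mathcal E}/\tilde\nu$. We write $\simeq$ for equality up to multiples of these diagonal elements.

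For a channel $j$ of connector 1, Eq. (21) gives two linear equations for $(K_{a1})_{jj}$ and $(K_{a2})_{jj}$. Their solution is

$$
\begin{gathered}
(K_{21})_{jj}\simeq\frac{y\Gamma_j}{\Delta_j},\qquad
(K_{12})_{jj}\simeq\frac{x\Gamma_j(1-\alpha y\Gamma_j)}{\Delta_j},\\
(K_{11})_{jj}\simeq(K_{22})_{jj}\simeq\frac{xy\rho_j\Gamma_j}{\Delta_j},
\end{gathered}\tag{28}
$$

where $\Gamma_j=1-\rho_j^2$ is the transparency of channel $j$ and

$$
\Delta_j=(1-xy)(1-\sigma_1\Gamma_j),\qquad \sigma_1=\frac{y(\alpha-x)}{1-xy}.
$$

For connector 2 one interchanges $x\leftrightarrow y$ and $1\leftrightarrow2$.

Let $H_a(x,y)$ be the sum of $\Gamma_j/\Delta_j$ over the channels of connector $a$. Substituting Eq. (28) into Eqs. (20) and (22) gives

$$
J\simeq yH_1,\qquad J\simeq xH_2,\qquad J\simeq(\alpha-x+\alpha xy)H_1 .
$$

Hence

$$
F_1\equiv(x+y-\alpha-\alpha xy)H_1\simeq0,\qquad F_2\equiv yH_1-xH_2\simeq0. \tag{29}
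$$

In the same way $\nu\simeq H_1$. For $\tilde w=P_2$ we have $\tilde\nu\simeq H_2$. For $\tilde w=P_1$ we have $\tilde\nu\simeq\sum_j\Gamma_j(1+xy\rho_j^2/\Delta_j)$, summed over connector 1.

Equations (29) contain the series rule. To see this, let $\phi_1+\phi_2=\phi$, write $c_0=\cos(\phi/2)$ and $c_a=\cos(\phi_a/2)$, and put

$$
x=\frac{\sin(\phi_2/2)}{c_1},\qquad y=\frac{\sin(\phi_1/2)}{c_2}. \tag{30}
$$

The addition formulas give

$$
x+y=\alpha(1+xy),\qquad 1-xy=\frac{c_0}{c_1c_2},\qquad \sigma_a=\sin^2\frac{\phi_a}{2}.
$$

Consequently $F_1=0$, $2c_0yH_1=I_1(\phi_1)$, and $2c_0xH_2=I_2(\phi_2)$. The angles of Sec. III thus give an exact zero $(x^\circ,y^\circ)$ of $(F_1,F_2)$. At this point $2c_0yH_1$ equals the semiclassical value $I^\circ$.

This zero is uniformly nondegenerate. On $D_r$, the moduli of $c_0,c_1,c_2$ and $\Delta_j$ are bounded above and below, and $|H_a|\ge g_a/C$ by the sector property used for Eq. (12). Along the curve (30),

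$$
\frac{\partial F_1}{\partial y}=\frac{H_1c_0c_2}{c_1},\qquad
\frac{dx}{d\phi_1}=-\frac{c_0}{2c_1^2},\qquad F_2=\frac{Q(\phi_1)}{2c_0}.
$$

The Jacobian determinant at the zero is therefore $H_1c_1c_2Q'(\phi_1)/c_0$. By Eq. (13), its modulus is at least $g_+^2/C$. The first and second derivatives of $F_1$ and $F_2$ are bounded by $Cg_+$ in a neighborhood of fixed size. So there is a constant $\eta_0>0$ such that

$$
|F_1|+|F_2|\ge g_+\,d/C\qquad\text{whenever}\qquad d\equiv|x-x^\circ|+|y-y^\circ|\le\eta_0. \tag{31}
$$

Let $\nu^\circ$ and $\tilde\nu^\circ$ be the above approximations to $\nu$ and $\tilde\nu$, evaluated at $(x^\circ,y^\circ)$. Both have modulus at least $g_+/C$. This is immediate except when $g_2<\vartheta g_1$. In that case Eq. (12) gives $\phi_1=O(\vartheta)$. Then $y^\circ=O(\vartheta)$ and $\tilde\nu^\circ=g_1[1+O(\vartheta)]$, so it suffices to take $\vartheta$ small.

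It remains to bound the omitted terms. After summation over $j$, they consist of a bounded number of terms $\mathcal E/\nu$ and $\tilde{\mathcal E}/\tilde\nu$. Their coefficients are bounded and analytic near $(x^\circ,y^\circ)$, and their weights are

$$
f=P_c\,\rho^k(1-\sigma\Gamma)^{-1},\qquad c=1,2,\quad 0\le k\le3,
$$

with $\sigma=\sigma_c(x,y)$. These weights are random, so we need a bound that is uniform in $\sigma$.

Fix a compact neighborhood of $\{\sin^2(\phi/2):\phi\in D_r\}$ that avoids $[1,\infty)$. Reduce $\eta_0$ so that $\sigma_c$ lies in it whenever $d\le\eta_0$. Let $\Omega$ be the supremum of the moduli of these residuals and of their $\sigma$ derivatives, over this neighborhood and over $\phi\in D_r$. The residuals are analytic in $\phi$ and $\sigma$. Cauchy's formula and Eq. (27), applied on slightly larger sets, give

$$
\Omega=O_*(g_+). \tag{32}
$$

Consider the conditions

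$$
|\nu|\ge\tfrac12|\nu^\circ|,\qquad|\tilde\nu|\ge\tfrac12|\tilde\nu^\circ|,\qquad d\le\eta_0. \tag{33}
$$

They hold at $\phi=0$, by Eq. (18) and because $x=y=x^\circ=y^\circ=0$ there. Wherever they hold, the omitted terms are at most $C\Omega/g_+$. Equation (31) then gives

$$
d\le C\Omega/g_+^2,\qquad|\nu-\nu^\circ|+|\tilde\nu-\tilde\nu^\circ|\le C\Omega/g_+. \tag{34}
$$

Suppose that $\Omega\le g_+^2/C'$, with $C'$ sufficiently large. Then Eq. (34) makes the inequalities (33) strict. The set on which they hold is thus both open and closed in $D_r$, so it is all of $D_r$.

On this event we replace $x,y,\nu,\tilde\nu$ in the omitted terms by their semiclassical values, and we linearize $F_1$, $F_2$, and $yH_1$ about $(x^\circ,y^\circ)$. By Eq. (34), each step costs at most $C\Omega^2/g_+^3$. Solving the linearized equations, we find

$$
I-I^\circ=\ell+O(\Omega^2/g_+^3).
$$

Here $\ell$ is a sum of a bounded number of residuals, with *nonrandom* weights and nonrandom coefficients of order $1/g_+$.

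On the complementary event $\Omega>g_+^2/C'$, Eq. (12) gives

$$
|I-I^\circ|+|\ell|\le C(s+g_++\Omega/g_+)\le C\,(s+g_++\Omega/g_+)\,(\Omega/g_+^2)^2 .
$$

By Eqs. (26) and (32), the last expression is $O_*(1/g_+)$. In both cases, therefore,

$$
\|I-I^\circ-\ell\|_r=O_*(1/g_+). \tag{35}
$$

Now $\|\ell\|_r\le C\Omega/g_+=O_*(1)$, and $\langle\ell\rangle=0$ for $\beta=2$ by Eq. (27). Integration over $\phi$ proves Eqs. (6) and (7).

### D. Arbitrary chains

We split the chain into $L$, $m$, and $R$ as in Sec. II, and write $\delta S_a=S_a-S_a^\circ$ for a subchain $a$. Two conditional applications of Eq. (6), together with Eq. (14), give

$$
\|S-S^\circ\|_r\le\|S_L\oplus S_m\oplus S_R-S_L^\circ\oplus S_m\oplus S_R^\circ\|_r+O_*(1). \tag{36}
$$

Let $\zeta=\max_{a=L,R}|g_a-g_a^\circ|$, which is $O_*(1)$ by Eq. (10). If $\zeta>g^\circ/10$, Eqs. (9) and (12) bound the first term on the right by $C(\hat g+g^\circ)\le C\zeta$.

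If $\zeta\le g^\circ/10$, we use Eq. (14). Along the interpolation, $g_L^v$ and $g_R^v$ stay within five percent of their semiclassical values. By Eq. (8), for $a=L,R$,

$$
(\phi_a^v)'(0)=\frac{g^v}{g_a^v}\le\frac12\cdot\frac{1.05}{0.95}<\frac35 .
$$

The Schwarz–Pick lemma in the variable $z$ then shows that $\phi_a^v$ maps $D_r$ into $D_{\kappa r}$, where

$$
\kappa=\kappa(r)=\frac{3+5r}{5+3r}<1 .
$$

In either case,

$$
\|S-S^\circ\|_r\le\|\delta S_L\|_{\kappa r}+\|\delta S_R\|_{\kappa r}+O_*(1).
$$

Let $d_N(r)$ be the supremum of $\langle\|S-S^\circ\|_r^p\rangle^{1/p}$ over chains of at most $N$ connectors. We have shown that

$$
d_1(r)=0,\qquad d_N(r)\le C+2\,d_{N-1}(\kappa r). \tag{37}
$$

Since $S-S^\circ$ has a double zero at the origin, Schwarz's lemma gives $d_N(\kappa r)\le\kappa^2d_N(r)$. At $r=1/10$ one has $2\kappa^2<0.9$, so $d_N(1/10)$ is bounded in $N$. For larger $r$, a number of iterations of Eq. (37) that depends only on $r$ brings the radius below $1/10$. This proves Eq. (4).

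For the average, let $\beta=2$ and cut the chain at any cavity into subchains 1 and 2. By Eq. (7), the conditional average of $S-S_1\oplus S_2$ has norm at most

$$
\frac{C}{1+g_1}\le C\,\frac{1+|g_1-g_1^\circ|}{1+g^\circ}.
$$

Next we compare $S_1\oplus S_2$ with $S^\circ=S_1^\circ\oplus S_2^\circ$ by Eq. (14). Let $\xi=\max_a\|\delta S_a\|_{r'}$ with $r'=(1+r)/2$. By Eq. (4), $\xi=O_*(1)$.

Differentiating $I_1^v(\phi_1^v)=I_2^v(\phi-\phi_1^v)$ and using Eq. (13), we get

$$
|\partial_v\phi_a^v|\le\frac{C\xi}{g_1^v+g_2^v}.
$$

If $\xi$ is less than a small multiple of $g^\circ$, the denominator is at least $g^\circ$. Replacing $\phi_a^v$ by the nonrandom angle $\phi_a^0$ in Eq. (14) then costs at most $C\xi^2/g^\circ$. In all cases it costs at most $C\xi$. The error is therefore bounded by $C\min(\xi,\xi^2/g^\circ)=O_*[1/(1+g^\circ)]$, and

$$
\langle S\rangle(\phi)-S^\circ(\phi)=\sum_{a=1,2}\langle\delta S_a\rangle(\phi_a^0)+O\!\left(\frac1{1+g^\circ}\right). \tag{38}
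$$

We apply this to the two cavities adjacent to connector $m$. By Eq. (8), the resulting angles of $L$ and $R$ map $D_r$ into $D_{\kappa r}$. Every subchain has semiclassical conductance at least $g^\circ$. Hence the supremum of $(1+g^\circ)\|\langle S\rangle-S^\circ\|_r$ over chains of at most $N$ connectors also satisfies Eq. (37). It is bounded in $N$ by the same argument, which proves Eq. (5).

## V. Conclusions

We now return to the charge distribution, at voltage $V$ and temperature $\Theta$. Since $\sqrt{a_+}+\sqrt{a_-}\le1$, the variable $\omega$ of Eq. (1) avoids the cut whenever $|\mathrm{Re}\,\lambda|<\pi$. For $\lambda$ in a compact subset of this strip, $\phi$ can therefore be taken in a fixed $D_r$ at all energies. Schwarz's lemma gives $|S-S^\circ|\le C|\omega|\,\|S-S^\circ\|_r$. Integrating Eq. (4) over energy with Minkowski's inequality, we obtain

$$
\ln\chi(\lambda,t)-\ln\chi^\circ(\lambda,t)=\frac{eVt}{h}\coth\!\left(\frac{eV}{2k_B\Theta}\right)O_*(1). \tag{39}
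$$

Here $\chi^\circ$ is the semiclassical characteristic function, and the constants depend on the compact set. No assumption is needed on the correlations between different energies. By Cauchy's formula the same bound holds for each cumulant. For $\beta=2$, the average of Eq. (39) is smaller by a factor $1/(1+g^\circ)$, with $g^\circ$ replaced by its infimum if it depends on energy.

Neither order of magnitude can be improved. Take one cavity with two ideal contacts of $n/2$ channels each, so that $g^\circ=n/4$. As $n\to\infty$, the variance of $g$ tends to $1/(8\beta)$, and for $\beta=1$ the shift $\langle g\rangle-g^\circ$ tends to $-1/4$ [17]. So Eq. (4) is optimal, and Eq. (5) cannot hold for $\beta=1$. For $\beta=2$, the mean noise is $\langle\sum_jT_j(1-T_j)\rangle=n^3/[16(n^2-1)]$ [20]. It exceeds the semiclassical value $n/16$ by asymptotically $1/(64g^\circ)$, so Eq. (5) is optimal as well.

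For two high barriers, Eqs. (4) and (15) show that de Jong's function describes an individual many-channel sample, with no average over resonances. For long chains, Eqs. (4) and (16) give

$$
\left\|\frac{S}{g^\circ}-\mathrm{arsinh}^2\sqrt\omega\,\right\|_r
\le C\sum_i\left(\frac{g^\circ}{g_i}\right)^3+O_*\!\left(\frac1{g^\circ}\right). \tag{40}
$$

A single coherent sample thus has the diffusive statistics whenever $g^\circ\to\infty$ and the largest share of the resistance carried by one connector tends to zero. The two limits may be taken at any relative rate. Within the present model, this answers the question about diffusive conductors raised in Ref. [3].

The results have a limited scope in three respects. They concern chaotic cavities, so the exact single-mode identity of Ref. [3] is not itself a special case. For $g^\circ\lesssim1$ they remain true but do not imply relative agreement, which localization destroys. Finally, the constants are not controlled as $\omega$ approaches the cut, so individual transmission eigenvalues are not resolved. It would be interesting to find the corresponding bounds for networks with loops, where interference corrections can grow with the system size.

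To summarize, for any series of barriers joined by chaotic cavities, the coherent and semiclassical counting statistics differ by the contribution of a bounded number of channels, whatever the length of the chain and the heights of the barriers.
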